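# Drawing Phase Diagrams of Random Quantum Systems from Wave Functions with Provably Optimal Resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Convolutional neural networks draw phase diagrams of disordered electron systems from the densities $|\psi|^2$ of single eigenfunctions, but the evidence for this method has been numerical. We construct a network with one local layer and global pooling, independent of the system size $L$, and prove that it locates an eigenfunction in the phase diagram. For the Anderson model with box disorder in any dimension $d\ge2$, it returns the disorder strength $W$ and the modulus of the energy with error $O(L^{-d})$. This holds at every $W>0$, whatever the phase, for all but an arbitrarily small fraction of the eigenfunctions. For quantum percolation with a weak site potential, the same network also returns the occupation probability with error $O(L^{-d/2})$. No method resolves $W$ or the occupation probability at a better rate. We obtain a training guarantee, and we show that high accuracy and scaling collapse of a network output determine neither the critical point nor the critical exponent.

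## 1. Introduction

Nearly seventy years after Anderson's work on localization [1], the phase diagrams of disordered electrons are still obtained mainly by numerical means. Deep learning joined these means a decade ago [2]. In the approach reviewed by Ohtsuki and Mano [3], a convolutional neural network (CNN) receives the density of one eigenfunction and returns its phase. Trained on the three-dimensional (3D) Anderson model with $W\in[14,16]$ and $W\in[17,19]$, their CNN exceeded 99% accuracy. It then drew the diagram in the energy–disorder plane and that of quantum percolation. They left open how the architecture should change with $L$, and whether the output sharpens as $L^{1/\nu}$, where $\nu$ is the localization length exponent.

Later studies asked what such networks measure. The closest to ours is that of Bayo *et al.* [4], who trained a residual network to recover $W$ from rendered images of 3D Anderson eigenfunctions. For 17 values between 15 and 18, they reached accuracies of 43–48% at $L=100$. They also found that CNNs for classical percolation use the occupation probability as a proxy for the phase. Exponents have been extracted from network outputs [5], although such estimates can depend on the training region [6]. Learning by confusion [7] has been related to simple threshold classifiers [8] and to the Fisher information [9]. Optimal predictors have been expressed through the distribution of the input [10], and learning guarantees are known for gapped many-body ground states [11]. These results do not say how much information one Anderson density contains.

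The difficulty lies in the missing signs. An eigenstate can determine a local Hamiltonian [12], and here the signed wave function gives the potential at once. The density of an excited state does not determine the potential [13]. On a lattice, every choice of signs turns a positive density into an eigenfunction of some potential.

In this paper, we prove that the density nevertheless determines the parameters of the model, and we find the optimal resolution. To our knowledge, this is the first guarantee of this kind that holds on both sides of the Anderson transition and at the transition itself. Section 2 defines the network, Sect. 3 gives the results, and Sect. 4 discusses their scope. The Appendix contains the proof of the main theorem.

## 2. Methods

The input is a density $\rho_x=|\psi_x|^2$ on the periodic lattice $(\mathbb Z/L\mathbb Z)^d$, which has $N=L^d$ sites. We write $y\sim x$ for nearest neighbors and $e_i$ for the unit vectors. For trial signs $s_y=\pm1$ and a site with $\rho_x>0$, put

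$$\lambda^s_x=s_x\sum_{y\sim x}s_y\sqrt{\rho_y/\rho_x}.\tag{1}$$

This is the value of $v_x-E$ that the Schrödinger equation would assign if $s$ were the sign of $\psi$.

The local layer has two main channels,

$$f_x=\min_s|\lambda_x^s|,\qquad h_x=\max_s{}'\ \min\big(\lambda^s_{x+e_1},\lambda^s_{x+e_2}\big).\tag{2}$$

The prime restricts $s$ by requiring $|\lambda^s_y|\le M$ at $y=x,\ x+e_1,\ x+e_2$. The only hyperparameter is $M$, which bounds the part of the diagram under study. Both channels use a window of at most $4^d$ sites. Positions where a denominator vanishes are skipped.

Global pooling and a linear layer give

$$\hat b=\max_xf_x,\qquad \hat a=\min_xh_x,\qquad \hat W=\hat b-\hat a,\qquad \hat E=\tfrac12|\hat a+\hat b|.\tag{3}$$

Two counting channels give

$$\hat p=\frac{\#\{x:\rho_x>0\}}{\#\{x:\rho_x>0\text{ or }\rho_y>0\text{ for some }y\sim x\}}.\tag{4}$$

A final read-out maps $(\hat E,\hat W,\hat p)$ to a phase. Only this read-out is trained.

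The operations are close to standard ones. For a positive density, the test $\hat b>\beta$ asks whether $\min_s|\sum_{y\sim x}s_y\sqrt{\rho_y}|-\beta\sqrt{\rho_x}$ is positive somewhere. With $\sqrt\rho$ as input, a bias-free network of convolutions, rectified linear units and max pooling computes this exactly.

## 3. Models and Results

Each site is occupied with probability $p\in(p_c,1]$, where $p_c$ is the classical site percolation threshold of $\mathbb Z^d$. On the largest cluster $\Lambda$ we consider

$$(H\psi)_x=v_x\psi_x-(A\psi)_x,\qquad (A\psi)_x=\sum_{y\sim x}\psi_y,\tag{5}$$

with $\psi=0$ outside $\Lambda$. The $v_x$ are independent and uniform on $[-W/2,W/2]$. The case $p=1$ is the Anderson model. The case $p<1$, $W=10^{-3}$ is the quantum percolation model diagonalized in Ref. [3].

A *sample* is obtained by drawing $H$ and choosing one of its $|\Lambda|$ real orthonormal eigenfunctions uniformly. Its energy is $E$, and we set

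$$a=|E|-W/2,\qquad b=|E|+W/2.$$

Throughout, we fix $d\ge2$, $p$, and a range $0<W_1\le W\le W_2$, and take $M=W_2+2d$.

### 3.1 Anderson model and quantum percolation

**Theorem 1.** *For every $\eta>0$ there are $C$ and $L_0$, independent of $W\in[W_1,W_2]$, such that the following holds for $L\ge L_0$.*

*(a) With probability at least $1-\eta$, a sample satisfies*

$$|\hat W-W|+\big|\hat E-|E|\big|\le\frac CN,\qquad|\hat p-p|\le\frac C{\sqrt N}.\tag{6}$$

*Moreover, $\hat b\le b$, $\hat a\ge a$ and $\hat W\le W$ hold almost surely.*

*(b) Let $p=1$ and $0<\delta\le W$, and let $J$ be an interval in $|E|\le2d+W/2-\eta$. Then*

$$\mathbb E\,\#\{n:E_n\in J,\ \hat b<b-\delta\}\le N|J|\Big(\eta+\frac C{N\delta}\Big),\tag{7}$$

$$\mathbb E\,\#\{n:E_n\in J,\ \hat a>a+\delta\}\le N\int_J\Big(\eta+\frac C{N\delta(|E|+\delta)}\Big)dE.\tag{8}$$

No assumption about localization is made. Conditioning a sample on an energy bin that holds a fixed fraction of the spectrum changes only the constants in (a). In (b), the interval may be as narrow as the level spacing. Thus $2\hat b$ gives $W$ to accuracy $O(1/N)$ also for the states with $|E|=O(1/N)$, apart from an arbitrarily small mean number of them.

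The mechanism is the following. Suppose that $|\psi_x|$ is much smaller than its neighbors. The neighbors must then nearly cancel, and wrong relative signs make $|\lambda^s_x|$ very large. At such a near-node, $|v_x-E|$ can be read from the density. We prove that readable near-nodes occur at a positive density in every phase. Some of them therefore carry a potential within $O(1/N)$ of an end of its range.

### 3.2 Optimality of the resolution

**Theorem 2.** *Let $P\in[0,1]$ be any function of the Hamiltonian and of an eigenfunction selected from it. For $W'<W$,*

$$|\mathbb E_WP-\mathbb E_{W'}P|\le N(W-W')/W.\tag{9}$$

*For $p,p'$ in a compact subset of $(0,1)$, we also have $|\mathbb E_pP-\mathbb E_{p'}P|\le C\sqrt N|p-p'|$.*

*Proof.* The two laws of the potential have total variation distance at most $1-(W'/W)^N\le N(W-W')/W$. The two laws of the occupation variables have relative entropy at most $CN(p-p')^2$, and Pinsker's inequality applies. ∎

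An estimator with a smaller order of error than in Eq. (6) would give a test that violates these bounds. For $W$ and $p$, one unsigned eigenfunction therefore gives the same rates as the whole Hamiltonian.

### 3.3 Training and generalization capability

The phase diagram of Eq. (5) on $\mathbb Z^d$ is even in $E$, by the sublattice transformation combined with $v\to-v$. It is thus a function $\Phi(|E|,W,p)$.

**Corollary 1.** *Let $\eta$, $C$ and $L$ be as in Theorem 1.*

*(a) For any diagram $\Phi$, the output $\Phi(\hat E,\hat W,\hat p)$ is correct except on an event of probability $\eta$, or when the true point is within the tolerance (6) of a phase boundary.*

*(b) Draw $W$ from any distribution on $[W_1,W_2]$, and label a sample by whether $W>W_*$. Given $n$ independent training samples, set the threshold to the largest $\hat W$ among those with $W\le W_*$, or to $-\infty$ if there are none. The probability of misclassifying a new sample is at most*

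$$\frac1{n+1}+\eta+\mathbb P\big(W_*<W\le W_*+C/N\big).\tag{10}$$

*Proof.* Part (a) follows from Eq. (6). For (b), consider the $n+1$ samples together. At most one of those with $W\le W_*$ has a strictly larger $\hat W$ than all the others in that class. By exchangeability, an error on that class has probability at most $1/(n+1)$. Since $\hat W\le W$, the threshold is at most $W_*$. An error on the other class therefore requires $\hat W\le W_*<W$, which Eq. (6) controls. ∎

For the training intervals of Ref. [3], one trained number thus gives an error of at most $1/(n+1)+o(1)$ as $L\to\infty$. For the 17 disorder values of Ref. [4], rounding $\hat W$ has an accuracy that tends to 100%. These are asymptotic statements about exact densities of samples as defined above, and not numerical comparisons with those works.

Corollary 1 holds whether or not $W_*$ is a critical point. Hence the optimal accuracy in learning by confusion tends to one at every trial point, and the limiting curve is flat. Similarly, two read-outs that agree near the training region have the same limiting validation accuracy, however they differ elsewhere. The extrapolation observed in Ref. [3] is therefore not implied by the validation accuracy.

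### 3.4 Finite size scaling of the output

**Corollary 2.** *Let $W_*\in(W_1,W_2)$ be arbitrary.*

*(a) The output $P=\mathbf 1(\hat W>W_*)$, whose weights do not depend on $L$, has mean zero for $W\le W_*$ and mean at least $1-\eta$ for $W>W_*+CL^{-d}$.*

*(b) Take any $\nu'>1/d$ and any continuous $F:\mathbb R\to[0,1]$. At $W=W_*+zL^{-1/\nu'}$, the output $P_L=F\big(L^{1/\nu'}(\hat W-W_*)\big)$ converges in probability to $F(z)$.*

*Proof.* Part (a) is Theorem 1(a). Part (b) follows because $L^{1/\nu'}(\hat W-W)\to0$ in probability. ∎

This answers the scaling question of Ref. [3] for box disorder. The architecture need not grow with $L$. The sharpest possible transition has width of order $L^{-d}$, by Corollary 2(a) and Theorem 2. In 3D, where $\nu\approx1.57$ [14], this is $L^{-3}$, compared with the critical window $L^{-1/\nu}\approx L^{-0.64}$. Any two distinct points of that window become perfectly distinguishable as $L\to\infty$. Furthermore, rescaling only the last layer produces a data collapse with any critical point, any exponent above $1/d$, and any scaling function.

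## 4. Summary and Concluding Remarks

We have proved that one eigenfunction density fixes its own position in the phase diagram of the Anderson and quantum percolation models. A network of fixed size extracts this position, with the optimal rates in $W$ and $p$. The density is therefore a sufficient input for drawing any phase diagram of these models. For the same reason, a network can fit the labels without detecting localization. This gives a rigorous quantum counterpart of the proxy effect seen in classical percolation [4].

The results have several limits. The position of the phase boundary must still come from the labels. We do not claim that the networks trained in Ref. [3] use the features (2). The constants in our proof are large and partly obtained by compactness, so we make no prediction at $L=40$. The input must retain the small values of $\rho$, including the tails of localized states. Unbounded potentials, exactly zero site potential, magnetic fields, spin–orbit coupling and topological models are not covered.

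## Appendix: Proof of Theorem 1

We use spectral averaging [15], one-site averaging of resolvents [16], and a change of variables from the potential to the wave function in the manner of Kunz and Souillard [17]. Inserting a local pattern to show that it is frequent goes back to Kesten [18]. Solving the eigenvalue equation layer by layer is also standard; see Ref. [19] for a recent use on the support of eigenfunctions. The new steps are the flatness estimate of Sect. A.3 and the insertion of near-nodes in Sect. A.4.

### A.1 Reduction to fixed energy

Until Sect. A.6, $\Lambda$ is a fixed connected set. Fix $o\in\Lambda$ and $E$. The variables $\lambda_x=v_x-E$ are independent and uniform on $I=[-W/2-E,\,W/2-E]$. Let $K$ be the restriction of $\operatorname{diag}(\lambda)-A$ to $\Lambda\setminus\{o\}$, and let $G=K^{-1}$. Define $\psi=\psi^{o,E}$ by

$$\psi_o=1,\qquad (A\psi)_x=\lambda_x\psi_x\quad(x\in\Lambda\setminus\{o\}).\tag{A1}$$

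Almost surely, $K$ is invertible and $\psi$ vanishes nowhere on $\Lambda$. Indeed, $\det K$ and $\psi_x\det K$ are polynomials in $\lambda$, and the Neumann series shows that they are nonzero for large constant $\lambda$.

**Lemma 1.** *If $F(E,\psi)\ge0$ is measurable and invariant under rescaling of $\psi$, then*

$$\mathbb E\sum_nF(E_n,\psi_n)\le\frac1W\sum_{o\in\Lambda}\int dE\ \mathbb E\,F(E,\psi^{o,E}).\tag{A2}$$

*Proof.* Insert $1=\sum_o|\psi_n(o)|^2$ and fix the potential away from $o$. Consider first the finitely many energies at which $K$ is singular. By Green's identity, each has an eigenfunction with $\psi_n(o)\neq0$ for at most one value of $v_o$. These energies can be ignored.

Any other $E$ is an eigenvalue exactly when $v_o=v^*(E):=E+(A\psi^{o,E})_o$. Its eigenfunction is then proportional to $\psi^{o,E}$. Differentiation gives $dv^*/dE=\|\psi^{o,E}\|^2=|\psi_n(o)|^{-2}$. Change variables from $v_o$ to $E$ and drop the restriction $|v^*|\le W/2$. ∎

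In particular, all eigenfunctions are almost surely nonzero throughout $\Lambda$. Also, an interval $J$ contains on average at most $|\Lambda||J|/W$ eigenvalues.

### A.2 Legible patterns

Put $\sigma=1$ for $E\le0$ and $\sigma=-1$ otherwise. Then $\mu_x=\sigma\lambda_x$ is uniform on $[a,b]$, and $|a|\le b\le M$.

For an eigenfunction, the true signs give $\lambda^s=\lambda$. Reversing them on one sublattice of a local window gives $\lambda^s=-\lambda$ there. Hence $f_x\le b$ and $h_x\ge a$. This proves the almost sure inequalities in Theorem 1.

Let $S=\{0,e_1,e_2\}$. For $x\in S$, let $\mathcal N_x$ be the set of its neighbors outside $S$. The sites $-e_1$, $2e_1$ and $2e_2$ each belong to just one of these sets, and we call them *private*. We call $\psi$ *legible at $0$* if it is nonzero on $S$ and satisfies the following conditions.

1. $|\sum_{y\sim0}t_y\psi_y|>M|\psi_0|$ for all signs $t$ that are not constant on the neighbors of $0$.
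2. For $x=e_1,e_2$, $|\sum_{y\sim x}t_y\psi_y|>M|\psi_x|$ for all signs $t$ that are not constant on $\mathcal N_x$.
3. $\sigma\psi_0/\psi_{e_1}>0>\sigma\psi_0/\psi_{e_2}$.

These are open conditions. Legibility at other sites is defined by translation.

**Lemma 2.** *If $A\psi=\lambda\psi$ on $S$ and $\psi$ is legible at $0$, then $f_0=|\mu_0|$ and $h_0\le\max(\mu_{e_1},-\mu_{e_2})$.*

*Proof.* Write $s_y\sqrt{\rho_y}=t_y\psi_y$. Condition 1 gives the first claim.

Now let $s$ be allowed in Eq. (2). Condition 1 gives $t_{e_1}=t_{e_2}$. Condition 2 shows that $t$ is constant on $\mathcal N_{e_1}\cup\mathcal N_{e_2}$, because both sets contain $e_1+e_2$. Therefore

$$\lambda^s_{e_i}=\pm\big(\mu_{e_i}-2j\sigma\psi_0/\psi_{e_i}\big),\qquad j\in\{0,1\},$$

with the same sign and the same $j$ for $i=1,2$. By condition 3, the upper sign gives $\lambda^s_{e_1}\le\mu_{e_1}$, and the lower sign gives $\lambda^s_{e_2}\le-\mu_{e_2}$. ∎

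The core of the proof is the following statement about $\psi^{o,E}$.

**Proposition.** *Suppose that $[\alpha-\kappa,\alpha+\kappa]\subset I\subset[-M,M]$, with $|\alpha|<2d$ and $\kappa>0$. For every $\eta>0$ there are $\ell$ and $C$, depending only on $d,\alpha,\kappa,M,\eta$, with the following property.*

*Let $\Lambda\setminus\{o\}$ contain $m$ disjoint cubes of side $6\ell+1$, and let $\Omega\subset I^S$ be a Borel set of probability $\mathbb P(\Omega)>0$. Then, with probability at least*

$$1-\eta-\frac C{m\,\mathbb P(\Omega)},\tag{A3}$$

*$\psi$ is legible at the center $x$ of some cube for which $\lambda|_{x+S}\in\Omega$.*

To prove it, take a large integer $r$ and set

$$R=r^{10d},\qquad\ell=rR,\qquad\gamma=r^{-4d},\qquad w=1/\ell,\qquad\varepsilon=r^{-1/(2d+2)}.$$

We use the sup norm $\|x\|$ and the cubes $Q_t=\{\|x\|\le t\}$. Within one cube of the Proposition, centered at the origin, write

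$$\mathcal C=Q_{\ell/4},\qquad U=Q_{\ell/2},\qquad B=Q_\ell,\qquad D=Q_{3\ell}.$$

In Sects. A.3 and A.4, the constants $c,C$ depend only on $d,\alpha,\kappa,M$, and $o(1)$ refers to $r\to\infty$.

### A.3 Flatness of the wave function

Let $x_*=3\ell e_1$. We call the cube *calm* if $|\lambda_{x_*}-\alpha|\le\gamma$ and $|\lambda_x-\lambda_{x_*}|\le w$ for all $x\in D\setminus S$. This event is independent of $\lambda|_S$, and its probability is bounded below in terms of $r$ and $M$. Conditioned on it,

$$\lambda_x=\alpha+t+\xi_x\qquad(x\in D\setminus S).$$

Here $\xi_{x_*}=0$, $t$ is uniform on $[-\gamma,\gamma]$, and the other $\xi_x$ are uniform on $[-w,w]$, all independently.

We call the cube *flat* if

$$\max_B|\psi|\le e^{\varepsilon\ell/8}\min_{B\setminus\mathcal C}|\psi|.\tag{A4}$$

**Lemma 3.** *Condition on calmness and on almost any values of $\lambda$ outside $D\setminus S$. The cube then fails to be flat with probability at most $C\varepsilon\log r$.*

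*Proof.* Put $u_x=\log|\psi_x|$, and let $x\ne y$ lie in $\mathcal A'=\{R+2\le\|x\|\le2\ell\}$. By Cramer's rule, $\psi_x$ is a ratio of two affine functions of $\lambda_y$. Hence

$$Z:=G(x,y)\psi_y/\psi_x=-\partial u_x/\partial\lambda_y$$

is a sum of at most two terms $\pm(\lambda_y-\zeta)^{-1}$. Averaging over $\xi_y$ gives $\mathbb P(|Z|>T)\le C/(wT)$. With $\log_\pm q=\max(\pm\log q,0)$, we have

$$u_y-u_x\le\log_+|Z|+\log_-|G(x,y)|.\tag{A5}$$

It remains to bound $|G(x,y)|$ from below for suitable pairs.

*Nearest neighbors.* Let $y\sim x$, and let $X$ be the set of sites within two steps of $x$. Replace $\lambda_z$ by $ik_0$ on $X$, where $k_0=8d^2$, and denote the resulting operators by $\tilde K$ and $\tilde G$. Taking imaginary parts shows that $\tilde K$ is invertible whenever $K$ is, and that $\|\mathbf 1_X\tilde G\mathbf 1_X\|\le1/k_0$. Two applications of $\tilde K\tilde G=1$ give

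$$(ik_0)^2\tilde G(x,y)=1+\sum_{z\sim x}\sum_{z'\sim z}\tilde G(z',y).$$

Thus $|\tilde G(x,y)|\ge1/(2k_0^2)$. In addition,

$$|\det K/\det\tilde K|=\big|\det\big(1+(\lambda-ik_0)\mathbf 1_X\tilde G\mathbf 1_X\big)\big|\le C.$$

Let $\Pi(\lambda|_X)=G(x,y)\det K$ be the cofactor. The last two bounds give

$$|G(x,y)|\ge c\,\big|\Pi(\lambda|_X)/\Pi(ik_0,\dots,ik_0)\big|.$$

The cofactor is affine in each variable. Replace the arguments $ik_0$ by $\lambda_z$ one at a time. Each replacement contributes either $1$ or a factor $(\lambda_z-\zeta)/(ik_0-\zeta)$, where $\zeta$ is independent of $\xi_z$. Such a factor has modulus below $1/T$ with probability at most $C/(wT)$.

Together with Eq. (A5), this yields $\mathbb P(|u_x-u_y|>T)\le C\ell e^{-cT}$. A union bound gives

$$\mathbb E\max_{x\sim y\text{ in }\mathcal A'}|u_x-u_y|\le C\log r.\tag{A6}$$

*Long steps.* Let $g^0=(\alpha+i\gamma-A)^{-1}\delta_0$ on $\mathbb Z^d$. In the Fourier integral for $\|g^0\|_2^2$, integration over one momentum component gives $\gamma^2\|g^0\|_2^2\le C\gamma^{1/2}$. Multiply the equation for $g^0$ by a plane wave $e^{ik\cdot x}$ with $2\sum_i\cos k_i=\alpha$, and sum over $Q_r$. Green's identity gives

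$$1\le Cr^{d/2}\gamma^{1/4}+Cr^{d-1}\max_{r\le\|z\|\le r+1}|g^0_z|.$$

The first term is $o(1)$. Hence some $z$ with $\|z\|\in\{r,r+1\}$ has $|g^0_z|\ge cr^{1-d}$. By symmetry, so does every signed permutation of $z$.

Let $x-y$ be one of these vectors, and regard $F(t)=G(x,y)$ as a function of complex $t$. Let $P$ be the projection on $D\setminus S$. By the Schur complement formula, $PGP=(t+K')^{-1}$ with $K'$ real symmetric. Therefore

$$F(t)=\sum_j\frac{c_j}{t-t_j},\qquad c_j,t_j\in\mathbb R,\qquad\sum_j|c_j|\le1,$$

and $\|PGP\|\le1/\gamma$ at $t=i\gamma$.

At $t=i\gamma$, apply $K$ to the function $x'\mapsto(1-\|x'-y\|/R)_+\,g^0_{x'-y}$. The result is $\delta_y$ plus an error supported in $D\setminus S$, of norm at most $C(w+1/R)/\gamma$. It follows that

$$|F(i\gamma)|\ge cr^{1-d}-C/(R\gamma^2)\ge c'r^{1-d}.$$

Boole's identity [20] states that, for $m_j\ge0$, the set $\{t\in\mathbb R:|\sum_jm_j/(t-t_j)|>T\}$ has measure $2\sum_jm_j/T$. Applied separately to the positive and negative $c_j$, it shows that $\{|F|>T\}$ has measure at most $C/T$. For $d\omega=\gamma\,dt/[\pi(t^2+\gamma^2)]$, this implies $\int\log_+|\gamma F|\,d\omega\le C$.

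Since $F$ is rational with real poles, $\log|F(i\gamma)|\le\int\log|F|\,d\omega$. Thus $\int\log_-|\gamma F|\,d\omega\le C\log r$. The uniform law of $t$ is at most $\pi\omega$, so Eq. (A5) gives

$$\mathbb E|u_x-u_y|\le C\log r.\tag{A7}$$

*Chaining.* Let $\mathcal A=\{2R\le\|x\|\le\ell\}$. Since $d\ge2$, any two points of $\mathcal A$ are joined within $\mathcal A$ by a bounded number of axis-parallel segments. Each vector $\pm2\|z\|e_i$ is the sum of two signed permutations of $z$. The two points are therefore joined within $\mathcal A'$ by $O(\ell/r)$ long steps and $O(r)$ unit steps. Equations (A6) and (A7) give $\mathbb E|u_x-u_y|\le CR\log r$ for all $x,y\in\mathcal A$.

Choose a grid of $O(\varepsilon^{-2d})$ points in $\mathcal A$ such that every site of $\mathcal A$ is within $C\varepsilon^2\ell$ unit steps of the grid, inside $\mathcal A$. Then

$$\mathbb E\big(\max_{\mathcal A}u-\min_{\mathcal A}u\big)\le C(\varepsilon^{-2d}R+\varepsilon^2\ell)\log r=2C\varepsilon^2\ell\log r.$$

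Finally, Eq. (A1) at $x-e_1$ expresses $\psi_x$ through sites with a smaller first coordinate. Iterating it across the hole of $\mathcal A$ gives $\max_Bu\le\max_{\mathcal A}u+CR$. Since $R\le\varepsilon^2\ell$ and $B\setminus\mathcal C\subset\mathcal A$, Markov's inequality completes the proof. ∎

### A.4 Insertion of a legible pattern

The next lemma is deterministic. Randomness enters its proof only to show that a suitable function exists.

**Lemma 4.** *Let $r$ be large. Suppose that $\psi$ satisfies Eq. (A4), that $\max_B|\psi|=1$, and that $A\psi=\lambda\psi$ on $Q_{\ell-1}$. Suppose also that $|\lambda_x|\le M$ on $S$ and $|\lambda_x-\alpha|\le\varepsilon$ elsewhere. Then there is a function $\psi'$, equal to $\psi$ outside $U$, such that:*

*(i) $A\psi'=\lambda\psi'$ on $S$, and $\psi'$ is legible at $0$;*

*(ii) $|(A\psi')_x-\alpha\psi'_x|\le\frac\kappa2|\psi'_x|$ on $Q_{\ell-1}\setminus S$;*

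*(iii) $|\psi'|\le r$ on $B$, and $|\psi'_x|\ge|\psi_x|/2$ on $B\setminus\mathcal C$.*

*Proof. A random wave.* Define a random momentum $k$ by

$$\cos k_1=\frac\alpha{2d}+(d-1)\theta,\qquad\cos k_i=\frac\alpha{2d}-\theta\quad(i\ge2).$$

Here $\theta$ is uniform on a small interval around zero, and the signs of the $k_i$ are independent and uniform. Let $\chi$ be the centered stationary Gaussian field with covariance $\Gamma(x)=\langle\cos k\cdot x\rangle=\langle\prod_i\cos k_ix_i\rangle$. Then $A\chi=\alpha\chi$. We need two further properties.

First, each $k_i$ has a density. Hence $\langle|\cos nk_i|\rangle<1$ for $n\ne0$, and this mean tends to $2/\pi$ as $|n|\to\infty$. Therefore $\sup_{x\ne0}|\Gamma(x)|<1$, and the $\chi_x$ are uniformly separated unit vectors in $L^2$. By a packing bound, for every $n_0$ there is $n_1$ such that any $n_1$ distinct sites contain $n_0$ sites with linearly independent $\chi_x$.

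Second, $\chi_0,\chi_{e_1},\chi_{e_2},\chi_y$ are linearly independent for every $y\notin S$. A real linear relation would imply

$$|c_0+c_1e^{ik_1}+c_2e^{ik_2}|^2=c_y^2\quad\text{almost surely.}$$

The part odd in $k_1$ gives $c_1c_2=0$. Since neither cosine is constant, $c_0c_1=c_0c_2=0$ follows. A nontrivial relation would thus involve $y$ and just one site $x\in S$, contradicting $|\Gamma(y-x)|<1$.

*Choice of the wave.* Put

$$\tau=\sqrt\varepsilon,\qquad g_x=\varepsilon^{-1}e^{-\varepsilon\|x\|}\mathbf 1_U(x),\qquad\phi=g\chi.$$

Call $x\in\mathcal C\setminus S$ *bad* if $|\psi_x+\phi_x|\le\tau g_x$. This confines $\chi_x$ to a given interval of length $2\tau$. Choose $n_0$, depending only on $d$, such that $\ell^d\tau^{n_0}=o(\varepsilon^3)$, and take the corresponding $n_1$. We claim that some realization has all of the following properties.

- $|\chi_x|\le\varepsilon$ on $S$.
- $Q_6$ contains no bad site.
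- There is no sequence of $n_1$ distinct bad sites with consecutive distances at most $2$.
- $|\chi_x|\le\log r$ on $B$.

The first property has probability at least $c\varepsilon^3$. The probability that the first holds and the second fails is at most $C\varepsilon^3\tau$, by the four-site independence. The third fails with probability at most $C\ell^d\tau^{n_0}$, since there are finitely many shapes of sequences and $\chi$ is stationary. The fourth fails with probability at most $C\ell^de^{-(\log r)^2/2}$. All three failure bounds are $o(\varepsilon^3)$, which proves the claim. Fix such a realization.

*Correction at the bad sites.* The slow variation of $g$ gives

$$|((A-\lambda)\phi)_x|\le C\varepsilon g_x\log r\qquad(x\in\mathcal C\setminus S).$$

Outside $\mathcal C$, both $\phi$ and $(A-\lambda)\phi$ are at most $C\varepsilon^{-1}e^{-\varepsilon\ell/4}\log r$. By Eq. (A4), this is $o(1)|\psi_x|$.

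Go through the bad sites $x$ in order of increasing first coordinate. At each one, choose $\vartheta_{x+e_1}$ so that $(A-\lambda)(\phi+\vartheta)$ vanishes at $x$. Set $\vartheta=0$ at all other sites. The choice at $x$ depends only on earlier bad sites within distance $2$, and later choices do not affect the equation at $x$. The recursion has depth less than $n_1$. Hence $|\vartheta_x|\le C\varepsilon g_x\log r$, and $\vartheta=0$ on $Q_5$.

Let $\psi^{(1)}=\psi+\phi+\vartheta$. At bad sites, $(A-\lambda)\psi^{(1)}=0$. At the other sites of $\mathcal C\setminus S$, we have $|\psi_x^{(1)}|\ge\tau g_x/2$, while the residual is $O(\varepsilon g_x\log r)=o(\tau g_x)$. Together with the estimate outside $\mathcal C$, this gives

$$|((A-\lambda)\psi^{(1)})_x|\le o(1)|\psi^{(1)}_x|\qquad(x\in Q_{\ell-1}\setminus S).\tag{A8}$$

*Creation of the nodes.* On $S$, we have $|\psi^{(1)}|\le2$ and $A\psi^{(1)}=O(\log r)$. Set the three values on $S$ to zero. Then change the three private values by $O(\log r)$, so that the sum over each $\mathcal N_x$ vanishes. Only equations in $Q_3$ are affected. Since $|\psi^{(1)}|\ge c\varepsilon^{-1/2}\gg\log r$ on $Q_3\setminus S$, Eq. (A8) remains valid.

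Next, consider a nonempty proper subset of some $\mathcal N_x$. Its indicator is not a linear combination of the indicators of the three sets $\mathcal N_{x'}$, as one sees by evaluating at the private sites. An arbitrarily small generic perturbation therefore keeps the three full sums zero and makes all these partial sums nonzero.

Finally, for small $\zeta>0$, set

$$(\psi'_0,\psi'_{e_1},\psi'_{e_2})=(\zeta^2,\ \sigma\zeta,\ -2\sigma\zeta).$$

Adjust the private values by $O(\zeta)$ to obtain $A\psi'=\lambda\psi'$ on $S$.

If signs $t$ are not constant on $\mathcal N_x$, the signed sum around $x$ stays away from zero as $\zeta\to0$. If they are constant on $\mathcal N_0$ but not on all neighbors of $0$, the signed sum around $0$ has modulus at least $2\zeta-M\zeta^2>M\zeta^2$. Condition 3 holds by construction. Thus $\psi'$ is legible.

The last two perturbations can be taken so small that Eq. (A8) persists. This gives (ii), and the size estimates above give (iii). ∎

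### A.5 Proof of the Proposition

*Conditional law in one cube.* The map $\lambda\mapsto\psi$ has the inverse $\lambda_x=(A\psi)_x/\psi_x$, whose derivative is $-\operatorname{diag}(\psi)^{-1}K$. The probability density of $\psi$ is therefore proportional to

$$|\det K|\prod_{x\ne o}\frac{\mathbf 1_I(\lambda_x)}{|\psi_x|}.\tag{A9}$$

For $x\in\mathcal C$, use $\lambda_x$ as a coordinate in place of $\psi_{x+e_1}$. This change is triangular when the sites are ordered by their first coordinate. Its Jacobian cancels the factors $|\psi_x|^{-1}$ with $x\in\mathcal C$.

Now condition on $\psi$ outside $U$ and on $\lambda|_S$, and rescale so that $|\psi_{\ell e_1}|=1$. The remaining coordinates are

$$Y=\big((\lambda_x)_{x\in\mathcal C\setminus S},\ (\psi_x)_{x\in U\setminus(\mathcal C+e_1)}\big).$$

Each $\psi_x$ is a polynomial in $Y$, and $\det K$ is affine in each $\lambda_x$. The conditional density of $Y$ is thus proportional to

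$$|\mathcal P(Y)|\prod_{x\in B\setminus\mathcal C}|\psi_x|^{-2}\prod_{x\in Q_{\ell-1}}\mathbf 1_I(\lambda_x),\qquad\mathcal P=\det K\prod_{x\in B\setminus\mathcal C}\psi_x.\tag{A10}$$

Here $\mathcal P$ is almost surely a nonzero polynomial, and its degree is bounded in terms of $r$ and $d$. The rest of the system enters only through its coefficients.

Call the cube *tame* if $|\psi|<e^\ell$ on $B$ and $|\psi|>e^{-\ell}$ on $B\setminus\mathcal C$, in this normalization. On a tame cube, $Y$ lies in a fixed bounded set. The first product in Eq. (A10) then lies between two positive constants depending on $r$. Flat cubes are tame, and so is the function $\psi'$ of Lemma 4.

Let $\mathcal F$ be generated by $\psi$ outside $U$, by $\lambda|_S$, and by the indicator of tameness. We claim that there is $c_1>0$, depending on $r$ but not on $\Lambda$, such that

$$\mathbb P(\text{legible at }0\mid\mathcal F)\ge c_1\quad\text{almost surely on calm, flat cubes.}\tag{A11}$$

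The pairs $(\lambda|_{Q_{\ell-1}},\psi|_B)$ that satisfy the hypotheses of Lemma 4 form a compact set, also after our rescaling. For each pair, Lemma 4 supplies a value of $Y$ at which the cube is legible and tame, with $|\lambda_x-\alpha|<\kappa$ on $Q_{\ell-1}\setminus S$. If $\psi'_x=0$ at a site of $\mathcal C\setminus S$, then (ii) allows us to take $\lambda_x=\alpha$ there.

These conditions are open jointly in $Y$ and the conditioned data. They therefore hold on a ball of values of $Y$, for all nearby pairs. By compactness, finitely many balls suffice for all pairs.

All norms on the space of polynomials of bounded degree are equivalent. Hence the integral of $|\mathcal P|$ over any of these balls is at least a fixed fraction of its integral over the bounded set above. This proves Eq. (A11).

*Many cubes.* Let $\mathcal E_j$ be the event that cube $j$ is legible at its center and that its three values $\lambda|_S$ lie in $\Omega$. Let $q_j=\mathbb P(\mathcal E_j\mid\mathcal F_j)$, and let $\mathcal E$ be the event that no $\mathcal E_j$ occurs. For $i\ne j$, the event $\mathcal E_i$ is $\mathcal F_j$-measurable. Therefore

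$$1\ge\sum_j\mathbb P(\mathcal E_j\text{ occurs and no other does})\ge\mathbb E\Big[\mathbf 1_{\mathcal E}\sum_jq_j\Big].\tag{A12}$$

The number of calm cubes with $\lambda|_S\in\Omega$ is binomial, with mean $\bar m=m\,\mathbb P(\text{calm})\,\mathbb P(\Omega)$. It is below $\bar m/2$ with probability at most $4/\bar m$.

Fix $r$ so large that the bound in Lemma 3 is at most $\eta/4$. The probability that more than $\bar m/4$ of these cubes are not flat is then at most $\eta$. Outside these two exceptional events, Eq. (A11) gives $\sum_jq_j\ge c_1\bar m/4$. By Eq. (A12),

$$\mathbb P(\mathcal E)\le\eta+\frac4{\bar m}+\frac4{c_1\bar m}.$$

This proves Eq. (A3). ∎

### A.6 Completion of the proof

*Energy and disorder.* If $|E|<2d+W/2$, the interior of $I$ meets $(-2d,2d)$. On a compact set of such $(E,W)$, finitely many choices of $(\alpha,\kappa)$ suffice, so the constants of the Proposition are uniform. For $p=1$ and large $L$, there are at least $cN$ disjoint cubes of the required size avoiding $o$.

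Apply the Proposition to the two sets

$$\Omega_1=\{\mu_0\ge b-\delta\},\qquad\Omega_2=\{\mu_{e_1}\le a+\delta,\ \mu_{e_2}\ge-a-\delta\}.$$

Their probabilities are

$$\mathbb P(\Omega_1)=\frac\delta W,\qquad\mathbb P(\Omega_2)=\frac\delta W\min\Big(1,\frac{2|E|+\delta}W\Big).$$

By Lemma 2, a legible cube in $\Omega_1$ gives $\hat b\ge b-\delta$, and one in $\Omega_2$ gives $\hat a\le a+\delta$. Lemma 1 now proves Eqs. (7) and (8), after a fixed rescaling of $\eta$.

For part (a), discard the energies within $\eta$ of $0$ or of $\pm(2d+W/2)$. By Lemma 1, they have probability at most $4\eta/W$. On the remaining energies, take $\delta=C/(N\eta^2)$ in Eqs. (7) and (8). The total failure probability is $O(\eta)$. Since $W=b-a$ and $|E|=(a+b)/2$, this gives the first bound in Eq. (6).

*Quantum percolation.* We use the known fact that, for $p>p_c$, there is $c_p>0$ such that the largest cluster of a box of $N$ sites has at least $c_pN$ sites with probability tending to one [21]. Periodic boundary conditions can only enlarge it.

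Partition the lattice into blocks with sides between $6\ell+1$ and $12\ell+2$. Explore the cluster of a given site by revealing one whole block at a time, each adjacent to the part of the cluster already found. Every new block is fully occupied with conditional probability at least $p^{(12\ell+2)^d}$, and in that case it belongs to the cluster. A cluster with $c_pN$ sites requires at least $c_pN/(12\ell+2)^d$ blocks.

Hoeffding's inequality and a union bound over the starting site show that, with probability tending to one, $\Lambda$ contains at least $cN$ disjoint cubes of side $6\ell+1$. Conditioned on such a $\Lambda$, the preceding argument applies unchanged.

*Occupation probability.* By Lemma 1, the support of $\rho$ is almost surely $\Lambda$. Explore the cluster of a given site one site at a time, testing only that site and the neighbors of the part already found. The outcomes form an initial segment, of length at most $N$, of an independent Bernoulli sequence. If the starting site lies in $\Lambda$, the final fraction of successes is exactly $\hat p$.

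By Kolmogorov's maximal inequality, some partial sum of the first $N$ outcomes differs from its mean by more than $T\sqrt N$ with probability at most $1/(4T^2)$. If $|\Lambda|\ge c_pN$ and $|\hat p-p|>T/(c_p\sqrt N)$, this deviation occurs for at least $c_pN$ starting sites. By Markov's inequality, that event has probability at most $1/(4c_pT^2)$. Taking $T$ large proves the second bound in Eq. (6). ∎
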